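\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=23cm,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{\bf An elementary proof of sharp stability for cross $t$-intersecting families of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF,\cG\subseteq S_n$ be such that each member of $\cF$ agrees with each member of $\cG$ on at least $t$ points. Put $h=(n-t)!-d_{n-t}-d_{n-t-1}$, where $d_k$ counts the derangements of $k$ points. For $n\geq400t$, Wen and Lv recently proved the following sharp bounds and determined the cases of equality.
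\begin{itemize}
\item If no coset of a stabilizer of $t$ points contains $\cF\cup\cG$, then $|\cF||\cG|\leq h((n-t)!+t)$.
\item If no such coset contains $\cF$ and none contains $\cG$, then $|\cF||\cG|\leq(h+t)^2$.
\end{itemize}
We give a short, self-contained proof of this theorem in the same range, including the cases of equality. The proof is an induction on $n$, driven by the inequality $(y-1)(y-2)(y-3)\geq0$ for the number $y\geq1$ of points on which two permutations agree. It needs no spread lemma, peeling, hypercontractivity or representation theory.
\end{abstract}

\section{Introduction}
\subsection{Background}
The Erd\H{o}s--Ko--Rado theorem \cite{EKR} identifies the largest $t$-intersecting families of $k$-subsets of $[n]=\{1,\ldots,n\}$ for large $n$: they consist of the sets through $t$ given points. Hilton and Milner \cite{HM} and Frankl \cite{Frankl} found the largest families that do not have $t$ common points. This paper concerns the corresponding questions for permutations.

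Families $\cF,\cG\subseteq S_n$ are \emph{cross $t$-intersecting} if $\sigma(i)=\tau(i)$ holds for at least $t$ values of $i$ whenever $\sigma\in\cF$ and $\tau\in\cG$. When $\cF=\cG$, the family is \emph{$t$-intersecting}. By a \emph{$t$-coset} we mean a coset of the pointwise stabilizer of $t$ points. A family is \emph{non-trivial} if no $t$-coset contains it, and a pair $(\cF,\cG)$ is \emph{non-trivial} if $\cF\cup\cG$ is. Pairs of the form $(\cF,\cG)$ and $(\rho\cF\pi,\rho\cG\pi)$, with $\rho,\pi\in S_n$, are \emph{isomorphic}.

Deza and Frankl \cite{DF} bounded the size of a $1$-intersecting family by $(n-1)!$, and the case of equality was settled in \cite{CK,LM}. Using representation theory, Ellis, Friedgut and Pilpel \cite{EFP} obtained $|\cF||\cG|\leq(n-t)!^2$ for cross $t$-intersecting families when $n$ is large in terms of $t$. Kupavskii and Zakharov \cite{KZ} treated single families for $t=O(n/\log^2n)$ by spread approximation. Keller, Lifshitz, Minzer and Sheinfeld \cite{KLMS} then used hypercontractivity to prove the product bound, with a stability statement, for $n\geq c_0t$ and an absolute constant $c_0$. For large $n$, the largest $t$-intersecting families are now known for every $t$ \cite{KKLS}.

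The sharp bounds for non-trivial families go back to Ellis \cite{Ellis11,Ellis12}, who required $n$ to be large in terms of $t$. To describe the extremal pairs, let $\cC\subseteq S_n$ be the pointwise stabilizer of $[t]$, let $d_k$ be the number of derangements of $[k]$, and put
\[
h:=(n-t)!-d_{n-t}-d_{n-t-1}.
\]

\begin{construction}\label{con1}
Take the pair formed by
\[
\{\sigma\in\cC:\sigma\text{ has a fixed point }j\text{ with }t<j<n\}
\quad\text{and}\quad
\cC\cup\{(i\ n):i\in[t]\}.
\]
\end{construction}

\begin{construction}\label{con2}
Let $\alpha,\beta\in S_n$ both move $1$ and fix $2,\ldots,t$. If $t=1$, we require that they agree somewhere. If $t\geq2$, we require at least two points $j>t$ with $\alpha(j)=\beta(j)>t$. Take the pair $(\cH(\alpha,\beta),\cH(\beta,\alpha))$, where
\[
\cH(\alpha,\beta):=\{\sigma\in\cC:\sigma\text{ agrees with }\beta\text{ on at least }t\text{ points}\}\cup\{(1\ i)\alpha(1\ i):i\in[t]\}
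\]
and $(1\ 1)$ denotes the identity.
\end{construction}

\subsection{Main result}
We give a new proof of the following theorem of Wen and Lv.

\begin{theorem}[{\cite[Theorem 1.4]{WL}}]\label{main}
Suppose that $t\geq1$, $n\geq400t$, and $\cF,\cG\subseteq S_n$ are cross $t$-intersecting.
\begin{itemize}
\item[\rm(i)] If the pair $(\cF,\cG)$ is non-trivial, then $|\cF||\cG|\leq h((n-t)!+t)$. The bound is attained exactly when $(\cF,\cG)$ or $(\cG,\cF)$ is isomorphic to the pair of Construction \ref{con1}.
\item[\rm(ii)] If each of $\cF$ and $\cG$ is non-trivial, then $|\cF||\cG|\leq(h+t)^2$. The bound is attained exactly when $(\cF,\cG)$ is isomorphic to a pair from Construction \ref{con2}.
\end{itemize}
\end{theorem}

As noted in \cite{WL}, the theorem implies the result of \cite{KLMS} with $c_0=400$, and its case $\cF=\cG$ extends Ellis's Hilton--Milner--Frankl theorem to $n\geq400t$. We assume none of these results. The paper \cite{WL} also contains separate theorems on $t$-diversity and on the alternating group, which we do not reprove.

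\subsection{Our approach}
The proof in \cite{WL} approximates $\cF$ and $\cG$ by families of small sets, using the spread lemma \cite{ALWZ}. It then applies the peeling procedure of \cite{KZ,WL2} and estimates the resulting layers through $t$-covers. Our argument works with $\cF$ and $\cG$ directly, in three steps.

\begin{itemize}
\item \emph{A density increment on three points.} In any non-empty cross $1$-intersecting pair, one family takes some three prescribed values with probability at least $2.9/n^3$ (Lemma \ref{cubic}). This is the main new ingredient. It follows from one cubic identity and the positivity behind Delsarte's inequalities \cite{Delsarte}.

\item \emph{Induction on $n$ with $t$ fixed.} Either a $t$-coset contains $99\%$ of both families, or the ratio $|\cF||\cG|/(n-t)!^2$ is beaten by a factor of $2.6$ in $S_{n-1}$ or $S_{n-3}$ (Lemma \ref{step}). The trivial bound on this ratio at $n=300t$ is only exponential in $t$, so its effect has disappeared by $n=350t$. The scheme of finding a density increment and upgrading it by induction is due to Keller, Lifshitz, Minzer and Sheinfeld \cite{KLMS}. We also credit to them the one-point case of Lemma \ref{restrict} and the use of an inductive bound with an exponentially decaying error. Lemma \ref{cubic} takes the place of their hypercontractive argument.

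\item \emph{From $99\%$ to the exact bounds.} Apart from the extremal configurations, the members of one family outside the coset exclude more members of the other family than they contribute (Lemma \ref{trade}). Comparing two such exceptional permutations is an idea of Ellis \cite{Ellis11}, and the basic counts also appear in \cite[Lemma 3.2]{WL}. We keep track of the distance between the two permutations. This lets us start from an error of $1\%$, whereas \cite{WL} first reduces the error to $\binom nt^{-2}(n-t)!$.
\end{itemize}

\subsection{Organization}
Section \ref{sec2} carries out the first two steps. Section \ref{sec3} contains the counting lemma and the proof of Theorem \ref{main}.

\section{Preliminaries and approximate stability}\label{sec2}
We identify $\sigma\in S_n$ with its set of \emph{cells} $\{(i,\sigma(i)):i\in[n]\}$; the cell $(i,j)$ lies in row $i$ and column $j$. Thus $\sigma$ and $\tau$ agree on $|\sigma\cap\tau|$ points. A \emph{partial permutation} is a set of cells in distinct rows and distinct columns. For a set $S$ of cells, write
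\[
\cF[S]:=\{\sigma\in\cF:S\subseteq\sigma\},\qquad
\cF[\overline S]:=\{\sigma\in\cF:S\cap\sigma=\emptyset\}.
\]
The $t$-cosets are the families $S_n[X]$, where $X$ is a partial permutation of size $t$.

Fix $t\geq1$. For $n\geq t$, let $M(n)$ be the maximum of $|\cF||\cG|$ over cross $t$-intersecting $\cF,\cG\subseteq S_n$, and put
\[
\phi(n):=M(n)/(n-t)!^2.
\]
Given $\tau\in\cG$, each member of $\cF$ contains one of the $\binom nt$ subsets of $\tau$ of size $t$, and symmetrically. Hence
\begin{equation}\label{trivial}
1\leq\phi(n)\leq\binom nt^2.
\end{equation}

\begin{lemma}\label{restrict}
Let $\cF,\cG\subseteq S_n$ be cross $t$-intersecting, and let $S$ be a partial permutation of size $s\leq n-t$. Then $|\cF[S]|\,|\cG[\overline S]|\leq n^sM(n-s)$.
\end{lemma}
\begin{proof}
Let $I$ be the set of rows of $S$. The family $\cG[\overline S]$ is covered by at most $n^s$ families $\cG[T]$, where $T$ is a partial permutation with row set $I$ and $T\cap S=\emptyset$. It suffices to show that $|\cF[S]||\cG[T]|\leq M(n-s)$ for each such $T$.

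Let $J$ and $J'$ be the column sets of $S$ and $T$. Choose a bijection $\pi:[n]\setminus J'\to[n]\setminus J$ that fixes every point outside $J\cup J'$. Replace each $\sigma\in\cF[S]$ by $\sigma|_{[n]\setminus I}$, and each $\tau\in\cG[T]$ by $\pi\circ\tau|_{[n]\setminus I}$. Both replacements are injective and produce bijections from $[n]\setminus I$ to $[n]\setminus J$. If $\sigma(i)=\tau(i)$, then $i\notin I$ because $S\cap T=\emptyset$. The common value therefore lies outside $J\cup J'$ and is fixed by $\pi$. So every agreement survives, and after relabelling we have a cross $t$-intersecting pair in $S_{n-s}$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{cubic}
Let $n\geq300$, and let $\cF,\cG\subseteq S_n$ be non-empty and cross $1$-intersecting. Then there are $\cD\in\{\cF,\cG\}$ and a partial permutation $S$ of size $3$ with $|\cD[S]|\geq2.9n^{-3}|\cD|$.
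\end{lemma}
\begin{proof}
For $\sigma,\tau\in S_n$, put
\[
y:=|\sigma\cap\tau|,\qquad
z_i:=\mathbf 1_{\sigma(i)=\tau(i)}-\frac1n,\qquad
K_s:=\sum_{I\in\binom{[n]}s}\prod_{i\in I}z_i.
\]
Write $K_s(\cD,\cD')$ for the average of $K_s$ over $(\sigma,\tau)\in\cD\times\cD'$. With $u_{ij}(\sigma):=\mathbf 1_{\sigma(i)=j}-1/n$, we have $z_i=\sum_ju_{ij}(\sigma)u_{ij}(\tau)$. Thus $K_s=\sum_ff(\sigma)f(\tau)$, where $f$ runs over the products $u_{i_1j_1}\cdots u_{i_sj_s}$ with $i_1<\cdots<i_s$. So $K_s(\cD,\cD')$ is the inner product of the vectors $(\mathbb E_{\cD}f)_f$ and $(\mathbb E_{\cD'}f)_f$, which gives
\begin{equation}\label{psd}
K_s(\cD,\cD)\geq0,\qquad 2K_s(\cF,\cG)\leq K_s(\cF,\cF)+K_s(\cG,\cG).
\end{equation}

Put $\kappa:=(n-1)(n-2)/n^2$, so that $0.99<\kappa<1$. Expanding $\binom ys=\sum_{|I|=s}\prod_{i\in I}(z_i+1/n)$ for $s=1,2,3$, we find
\begin{align}
y&=1+K_1,\nonumber\\
y(y-1)&=\tfrac{n-1}{n}(1+2K_1)+2K_2,\nonumber\\
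y(y-1)(y-2)&=\kappa(1+3K_1)+6\tfrac{n-2}{n}K_2+6K_3.\label{third}
\end{align}
Consequently,
\begin{align*}
(y-1)(y-2)(y-3)+\tfrac6n\,y(y-1)
&=y(y-1)(y-2)-3\tfrac{n-2}{n}\,y(y-1)+6(y-1)\\
&=(6-3\kappa)K_1+6K_3-2\kappa.
\end{align*}
On $\cF\times\cG$ the number $y$ is a positive integer, so the left side is non-negative. Averaging over $\cF\times\cG$ and using \eqref{psd}, we obtain $\cD\in\{\cF,\cG\}$ with
\[
(6-3\kappa)K_1(\cD,\cD)+6K_3(\cD,\cD)\geq2\kappa.
\]
Multiply this by $\kappa/(2-\kappa)<1$. Since $K_2(\cD,\cD)$ and $K_3(\cD,\cD)$ are non-negative, \eqref{third} shows that the average of $y(y-1)(y-2)$ over $\cD\times\cD$ is at least
\[
\kappa+3\kappa K_1(\cD,\cD)+6K_3(\cD,\cD)\geq\kappa+\frac{2\kappa^2}{2-\kappa}>2.9.
\]
This average equals that of $6\sum_{S\in\binom\tau3}|\cD[S]|/|\cD|$ over $\tau\in\cD$. As $6\binom n3\leq n^3$, some $S$ satisfies $|\cD[S]|/|\cD|\geq2.9n^{-3}$.
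\end{proof}

We say that $(\cF,\cG)$ is \emph{concentrated} if one $t$-coset contains at least $0.99|\cF|$ members of $\cF$ and at least $0.99|\cG|$ members of $\cG$.

\begin{lemma}\label{step}
Let $n\geq300t$, and let $\cF,\cG\subseteq S_n$ be cross $t$-intersecting. If
\[
2.6\,|\cF||\cG|\geq\max\{\phi(n-1),\phi(n-3)\}\,(n-t)!^2,
\]
then $(\cF,\cG)$ is concentrated.
\end{lemma}
\begin{proof}
Let $S$ be a partial permutation of size $s\in\{1,3\}$. By Lemma \ref{restrict}, the hypothesis, and $n-t-2\geq0.99n$,
\begin{equation}\label{key}
\frac{|\cF[S]|}{|\cF|}\cdot\frac{|\cG[\overline S]|}{|\cG|}
\leq2.6\,n^s\left(\frac{(n-t-s)!}{(n-t)!}\right)^2
\leq\frac{2.6}{0.99^{2s}\,n^s}<\frac{2.77}{n^s}.
\end{equation}
The same holds with $\cF$ and $\cG$ interchanged.

Put $\delta:=3/n\leq0.01$. Given a cell, let $p\geq q$ be the proportions of the two families that contain it, listed in decreasing order. By \eqref{key} with $s=1$,
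\[
p(1-p)\leq p(1-q)<\delta(1-\delta).
\]
So $p<\delta$ or $p>1-\delta$, and in the latter case $1-q<\delta$. Every cell is therefore either \emph{light}, with both proportions below $\delta$, or \emph{heavy}, with both above $1-\delta$.

Let $H$ consist of $t$ heavy cells, or of all heavy cells if there are fewer than $t$. As $t\delta\leq0.01$, the union bound gives
\[
|\cF[H]|\geq0.99|\cF|\quad\text{and}\quad|\cG[H]|\geq0.99|\cG|.
\]
In particular, $H$ is a partial permutation, and we are done if $|H|=t$.

Suppose that $|H|<t$. Deleting the rows and columns of $H$ turns $\cF[H]$ and $\cG[H]$ into non-empty cross $1$-intersecting families in a copy of $S_{n-|H|}$, where $n-|H|\geq300$. By Lemma \ref{cubic} and symmetry, we may assume that $|\cF[S]|\geq2.9n^{-3}\cdot0.99|\cF|$ for a partial permutation $S$ of size $3$ disjoint from $H$. The cells of $S$ are light, so $|\cG[\overline S]|\geq(1-3\delta)|\cG|\geq0.97|\cG|$. Since $2.9\cdot0.99\cdot0.97>2.78$, this contradicts \eqref{key} with $s=3$.
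\end{proof}

\begin{theorem}\label{approx}
Let $n\geq400t$. Every cross $t$-intersecting pair in $S_n$ with $|\cF||\cG|\geq(0.63\,(n-t)!)^2$ is concentrated.
\end{theorem}
\begin{proof}
We show by induction on $k\geq t$ that
\begin{equation}\label{ind}
\phi(k)\leq\max\bigl\{1.03,\ e^{14t}(3/4)^{k-300t}\bigr\}.
\end{equation}
For $k\leq300t$, \eqref{trivial} gives $\phi(k)\leq(300e)^{2t}<e^{14t}$. For $k>300t$, take a pair in $S_k$ attaining $M(k)$. If it is concentrated, then $\phi(k)\leq0.99^{-2}<1.03$. Otherwise Lemma \ref{step} gives $\phi(k)<\max\{\phi(k-1),\phi(k-3)\}/2.6$, and \eqref{ind} follows because $(4/3)^3<2.6$.

Since $(4/3)^{50}>e^{14}$, we conclude that $\phi(k)\leq1.03$ for all $k\geq350t$. This covers $k=n-1$ and $k=n-3$. As $2.6\cdot0.63^2>1.03$, Lemma \ref{step} applies to $(\cF,\cG)$.
\end{proof}

\section{From approximate to sharp stability}\label{sec3}
From now on $n\geq400t$ and $m:=n-t\geq399$. The estimate $|d_k/k!-1/e|<1/(k+1)!$ gives
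\begin{equation}\label{hbound}
d_{m-1}\geq(m-1)!/3\quad\text{and}\quad0.63\,m!\leq h\leq0.64\,m!.
\end{equation}

\subsection{The extremal pairs}\label{extremal}
Put $X:=\{(i,i):i\in[t]\}$, so that $\cC=S_n[X]$, and let $\Omega:=\{t+1,\ldots,n\}^2$. For $\tau\in S_n$, write $\tau':=\tau\cap\Omega$. Then
\begin{equation}\label{split}
|\sigma\cap\tau|=|\tau\cap X|+|\sigma\cap\tau'|\qquad\text{for all }\sigma\in\cC.
\end{equation}
Let $\cP$ be the set of partial permutations of size $m-1$ inside $\Omega$. For $P\in\cP$, define
\[
\cU_P:=\{\sigma\in\cC:\sigma\cap P\neq\emptyset\},\qquad
\cV_P:=\{\tau\in S_n:|\tau\cap X|=t-1,\ \tau'=P\}.
\]
By \eqref{split}, these two families are cross $t$-intersecting.

Exactly one cell completes $P$ to a permutation of $\{t+1,\ldots,n\}$. Among the members of $\cC$ disjoint from $P$, there are $d_{m-1}$ that contain this cell and $d_m$ that do not. Hence $|\cU_P|=h$.

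If $\tau$ moves exactly one point $i$ of $[t]$, then $\tau(i)>t$ and $\tau^{-1}(i)>t$. So $\tau'\in\cP$, and $\tau$ is determined by $i$ and $\tau'$. Hence $|\cV_P|=t$, and $\cV_P=\{(1\ i)\beta(1\ i):i\in[t]\}$, where $\beta$ is the member of $\cV_P$ that moves $1$. The two constructions can now be described as follows.

\begin{itemize}
\item[(a)] For $P=\{(j,j):t<j<n\}$, the pair $(\cU_P,\cC\cup\cV_P)$ is that of Construction \ref{con1}. Any other $P\in\cP$ gives an isomorphic pair, through left and right multiplication by members of $\cC$.

\item[(b)] The pairs in Construction \ref{con2} are exactly the cross $t$-intersecting pairs of the form $(\cU_P\cup\cV_Q,\ \cU_Q\cup\cV_P)$ with $P,Q\in\cP$. Indeed, let $\alpha\in\cV_Q$ and $\beta\in\cV_P$ be the members that move $1$. By \eqref{split}, the pair equals $(\cH(\alpha,\beta),\cH(\beta,\alpha))$. It is cross $t$-intersecting if and only if $(\cV_Q,\cV_P)$ is. For $t=1$, this means $\alpha\cap\beta\neq\emptyset$. For $t\geq2$, it means $|P\cap Q|\geq2$: a member of $\cV_Q$ and a member of $\cV_P$ share exactly $t-2+|P\cap Q|$ cells if they move different points of $[t]$, and more otherwise.
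\end{itemize}

Each family in (a) and (b) has more than $(m-1)!$ members in $\cC$, so it lies in no other $t$-coset. The constructions therefore satisfy the respective hypotheses of Theorem \ref{main}, and they attain its bounds.

\subsection{A counting lemma}
\begin{lemma}\label{trade}
Let $\cU\subseteq\cC$ and $\cV\subseteq S_n\setminus\cC$ be cross $t$-intersecting, with $1\leq|\cV|\leq m!/99$. Then either $|\cU|+|\cV|<h$, or $\cU\subseteq\cU_P$ and $\cV\subseteq\cV_P$ for some $P\in\cP$.
\end{lemma}
\begin{proof}
If some $\tau\in\cV$ has $|\tau\cap X|\leq t-2$, then by \eqref{split} each member of $\cU$ contains two cells of $\tau'$. Thus $|\cU|\leq\binom m2(m-2)!=m!/2$, and $|\cU|+|\cV|<h$ by \eqref{hbound}. We may therefore assume that every $\tau\in\cV$ has $|\tau\cap X|=t-1$, and hence $\cU\subseteq\cU_{\tau'}$.

Fix $\tau_0\in\cV$ and put $P:=\tau_0'$. Choose $\tau\in\cV$ maximizing $k:=|P\setminus\tau|$. If $k=0$, the second alternative holds. Otherwise, take $D\subseteq P\setminus\tau$ of size $\ell:=\min\{k,\lceil m/3\rceil\}$. Every member of $\cC$ that meets $D$ and avoids $\tau'$ belongs to $\cU_P\setminus\cU$.

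For each $x\in D$, at least $d_{m-1}$ members of $\cC$ contain $x$ and avoid $\tau'$. This is because $x\notin\tau'$, and after the row and column of $x$ are deleted from $\Omega$, what remains of $\tau'$ extends to a bijection between two $(m-1)$-sets. Any two cells of $D$ lie in $(m-2)!$ members of $\cC$. By Bonferroni's inequality, \eqref{hbound}, and $\ell-1\leq(m-1)/3$,
\[
h-|\cU|\geq\ell\,d_{m-1}-\binom\ell2(m-2)!\geq\frac{\ell\,(m-1)!}{6}.
\]

It remains to see that the right side exceeds $|\cV|$. If $k\geq m/3$, it is at least $m!/18$, which suffices. Suppose that $k<m/3$. By the choice of $k$, each member of $\cV$ contains $t-1$ cells of $X$ and $m-1-k$ cells of $P$, and these leave $k+2$ rows free. Using $m!\geq m^{m/2}$ and $m\geq399$, we get
\[
|\cV|\leq t\binom{m-1}{k}(k+2)!\leq m^{k+3}<m^{m/2-2}<\frac{(m-1)!}{6}.\qedhere
\]
\end{proof}

\subsection{The product bounds}
\begin{proof}[Proof of Theorem \ref{main}]
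Section \ref{extremal} shows that the constructions attain the bounds. For the converse, note that in both parts the pair $(\cF,\cG)$ is non-trivial. By \eqref{hbound}, we have $h^2<(h+t)^2<h(m!+t)$, so we may assume that $|\cF||\cG|\geq h^2\geq(0.63\,m!)^2$. By Theorem \ref{approx}, the pair is concentrated on a $t$-coset, which up to isomorphism is $\cC$. In particular,
\[
|\cF\setminus\cC|\leq m!/99\quad\text{and}\quad|\cG\setminus\cC|\leq m!/99.
\]

\medskip\noindent{\bf Case 1.} One of the families, say $\cF$, is contained in $\cC$.

This case arises only in (i). Here $v:=|\cG\setminus\cC|\geq1$, and we apply Lemma \ref{trade} to $(\cF,\cG\setminus\cC)$. The first alternative gives $|\cF||\cG|<(h-v)(m!+v)\leq h\,m!$. The second gives $\cF\subseteq\cU_P$ and $\cG\subseteq\cC\cup\cV_P$. Then $|\cF||\cG|\leq h(m!+t)$, and equality forces both inclusions to be equalities. By (a), the pair is then isomorphic to that of Construction \ref{con1}.

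\medskip\noindent{\bf Case 2.} Neither family is contained in $\cC$.

Lemma \ref{trade}, applied twice, gives
\[
|\cF\cap\cC|+|\cG\setminus\cC|\leq h+t
\quad\text{and}\quad
|\cG\cap\cC|+|\cF\setminus\cC|\leq h+t.
\]
Adding these, we get $|\cF|+|\cG|\leq2(h+t)$, and so $|\cF||\cG|\leq(h+t)^2$. This is the bound in (ii), and it is strictly below the bound in (i). If $|\cF||\cG|=(h+t)^2$, then both displayed inequalities are equalities. Lemma \ref{trade} then yields $\cF=\cU_P\cup\cV_Q$ and $\cG=\cU_Q\cup\cV_P$ for some $P,Q\in\cP$. By (b), this is a pair from Construction \ref{con2}.
\end{proof}

\end{document}
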